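# Short proofs of the Pendavingh–van Zwam theorems on skew partial fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pendavingh and van Zwam showed that some matroid is representable over a skew partial field but over no skew field. They also proved a matrix-tree theorem over the quaternions. We give short, self-contained proofs of both results at full strength. For the first, a rounding map replaces the representability criteria and the case check. For the second, Parseval's identity gives the quaternionic Cauchy–Binet formula and its refinement to principal minors in one step.

## 1. Statements

Rings have $1\neq0$. A *skew partial field* is a pair $(R,U)$, where $R$ is a ring and $U$ is a subgroup of the unit group $R^*$ containing $-1$.

Let $E$ be a finite set and let $C$ be a left submodule of $R^E$. Its elements are called *chains*. A chain is *elementary* if it is nonzero and has minimal support among nonzero chains. It is *primitive* if its entries lie in $U\cup\{0\}$. We call $C$ an *$(R,U)$-chain group* if every elementary chain is a left multiple of a primitive chain in $C$. Such a $C$ *represents* a matroid $M$ if the supports of its elementary chains are the cocircuits of $M$.

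For a matrix $A$ over a skew field $K$, the cocircuits of the column matroid $M[A]$ are the minimal supports of nonzero vectors in the row span. So representability over $(K,K^*)$ is the usual notion.

### The separation theorem

For a finite group $\Gamma$, the *Dowling geometry* $Q_3(\Gamma)$ is the simple rank-3 matroid with points $e_1,e_2,e_3$ and $a_g,b_g,c_g$ for $g\in\Gamma$. Its lines are:

- the three *sides* $\{e_1,e_2\}\cup\{a_g\}_{g\in\Gamma}$, $\{e_2,e_3\}\cup\{b_g\}_{g\in\Gamma}$ and $\{e_3,e_1\}\cup\{c_g\}_{g\in\Gamma}$;
- the *pairs* $\{e_3,a_g\}$, $\{e_1,b_g\}$ and $\{e_2,c_g\}$;
- the *triples* $\{a_g,b_h,c_f\}$ with $fhg=1$.

Its cocircuits are the complements of these lines.

The *Reid geometry* $R_9$ is the matroid over $\mathbb F_3$ of the columns $1,\dots,9$ of
$$
N=\begin{pmatrix}1&0&0&1&1&1&0&0&1\\0&1&0&1&1&-1&1&1&0\\0&0&1&1&0&0&1&-1&1\end{pmatrix}.
$$
Let $G=\{\pm1,\pm i,\pm j,\pm k\}$ be the quaternion group.

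**Theorem A.** *Each of the matroids $R_9\oplus Q_3(G)$ and $Q_3(G\times\mathbb Z_3)$ is representable over a finite skew partial field, but over no skew field.*

For the first matroid this is [11, Theorem 3.37], the title result of that paper.

### The matrix-tree theorem

Let $X$ be a square matrix over the quaternions $\mathbb H$. Form $\widehat X$ by replacing each entry $a+bi+cj+dk$ with the complex block $\begin{pmatrix}a+bi&c+di\\-c+di&a-bi\end{pmatrix}$, and put
$$\delta(X)=|\det\widehat X|^{1/2}.$$
The empty matrix has $\delta=1$. We write $A^\dagger$ for the conjugate transpose of $A$, and $A_F$ for the submatrix with column set $F$.

Let $QU=(\mathbb H,\{q:|q|=1\})$. A matrix $A$ is a *weak $QU$-matrix* if its row span is a $QU$-chain group. It is a *strong $QU$-matrix* if $[I\ A]$ is a weak one.

**Theorem B.** *Let $A$ be a quaternion matrix with $r$ rows and column set $E$. Then*
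$$\delta(AA^\dagger)=\sum_{|B|=r}\delta(A_BA_B^\dagger).\tag{1}$$
*Suppose that $A$ has rank $r$, and let $P=A^\dagger(AA^\dagger)^{-1}A$. Then for every $F\subseteq E$,*
$$\delta(AA^\dagger)\,\delta(P[F,F])=\sum_{B\supseteq F,\ |B|=r}\delta(A_BA_B^\dagger).\tag{2}$$
*If this $A$ is a weak $QU$-matrix, then $\delta(P[F,F])$ is the proportion of bases of $M[A]$ that contain $F$. If it is a strong $QU$-matrix, then $\delta(AA^\dagger)$ is the number of bases of $M[A]$.*

This contains Theorem 5.1, Corollary 5.4 and Theorem 5.7 of [11]. Formula (1) was conjectured by D. G. Wagner. The rank hypothesis in the last sentence is implicit in [11], and $A=0$ shows that it is needed.

## 2. Earlier proofs and what is new

**Theorem A.** In [11], representability is reduced to a finite check on a matrix with 27 columns, using either an extension of Tutte's criterion or a pivoting criterion. The check is not written out.

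Beimel, Ben-Efraim, Padró and Tyomkin [2] later showed that $Q_3(\Gamma)$ is multilinear exactly when $\Gamma$ has a fixed-point-free representation (see [3, Theorem 3.4]). This can replace the check when combined with the passage from multilinear representations to chain groups [11, Theorem 4.3]. That passage again uses the pivoting criterion. Vertigan [13] studies Dowling geometries over general rings.

We make two simplifications.

1. We verify the definition of a chain group directly. A map $R\to\Gamma\cup\{0\}$ rounds every nonzero chain to a nonzero primitive chain without enlarging its support. No duality, pivoting, modular triples or block-matrix ranks are needed.
2. One quadratic identity excludes skew fields for both matroids. The second matroid therefore proves the separation without a Reid geometry or a direct sum. It is also connected and has rank 3, the least possible rank.

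The contribution is the proof. The statement of Lemma 2 below is essentially known from the work just cited. An example like our second one can also be deduced from [2] and Amitsur's classification of the finite subgroups of skew fields [1]. Lemma 3 is Dowling's argument [4], and the computation for $R_9$ goes back to Reid. The idea of forcing zero divisors comes from [11].

**Theorem B.** In [11], formula (1) is proved by a deletion–contraction induction. The formula for principal minors takes a second induction and a lemma relating contraction to pivoting in $P$. It extends a theorem of Lyons [10] over $\mathbb C$. Other treatments of the quaternionic identities, by Kargin [7, Theorem 2.1], Scott and Sokal [12, Proposition A.3(g)], and Kassel and Lévy [8], use the theory of the Moore determinant. Kummer and Sawall [9] quote (1) from [11].

We obtain (1) and (2) together from a single recursion, (5) below. For Moore determinants, this recursion is Dyson's integration lemma [5]. We derive it by the "base times height" argument that Hough, Krishnapur, Peres and Virág [6] use to sample complex determinantal processes. Our observation is that this argument needs no multilinear expansion of a determinant. It therefore works directly for $\delta$ and proves Cauchy–Binet along the way. We use no Moore determinant, Pfaffian, spectral theorem or matroid minor.

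No result from the papers cited above is assumed in the proofs.

## 3. Proof of Theorem A

### Representability by rounding

Throughout this section $U=R^*$.

**Lemma 1.** *Let $M$ be a matroid on $E$, and let $C$ be a left submodule of $R^E$ such that*

(a) *every cocircuit is the support of a primitive chain in $C$, and*

(b) *the support of every nonzero chain in $C$ contains a cocircuit.*

*Then $C$ represents $M$ over $(R,R^*)$.*

*Proof.* By (a) and (b), the minimal supports of nonzero chains are exactly the cocircuits. Let $c$ be elementary. Take a primitive chain $p$ with the same support, and an element $e$ of that support. The chain $c-c_ep_e^{-1}p$ has strictly smaller support, so it is zero. ∎

**Lemma 2.** *Let $\Gamma\le R^*$ be finite, and suppose that $1-g$ is a unit for every $g\ne1$ in $\Gamma$. Let $D$ be the matrix whose columns are the standard vectors $e_1,e_2,e_3$ and*
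$$a_g=(-1,g,0)^T,\qquad b_g=(0,-1,g)^T,\qquad c_g=(g,0,-1)^T\qquad(g\in\Gamma).$$
*Then the row span of $D$ satisfies (a) and (b) for $Q_3(\Gamma)$.*

*Proof.* By hypothesis, distinct elements of $\Gamma\cup\{0\}$ differ by a unit. For $x\in R^3$, the entries of $xD$ are
$$x_1,\quad x_2,\quad x_3,\quad x_2g-x_1,\quad x_3g-x_2,\quad x_1g-x_3\qquad(g\in\Gamma).\tag{3}$$

(a) Let $y\in(\Gamma\cup\{0\})^3$ be nonzero. By (3), the chain $yD$ is primitive. Its zero set is a side, a pair or a triple, according as $y$ has one, two or three nonzero coordinates. Every line arises in this way: take $y=(0,0,1)$, $(g,1,0)$, $(hg,h,1)$ and their cyclic shifts. So the supports of these chains are exactly the cocircuits.

(b) Let $x\ne0$, and let $t$ be a nonzero coordinate of $x$. The elements $tg$, for $g\in\Gamma$, are distinct and nonzero. Define $\pi:R\to\Gamma\cup\{0\}$ by
$$\pi(tg)=g,\qquad \pi(u)=0\ \text{ for }u\notin t\Gamma.$$
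Then $\pi(0)=0$, and $\pi(ug)=\pi(u)g$ for all $u\in R$ and $g\in\Gamma$.

Put $y=(\pi(x_1),\pi(x_2),\pi(x_3))$, which is nonzero because $\pi(t)=1$. Any equation $x_m=0$ or $x_m=x_ng$ satisfied by $x$ is also satisfied by $y$. By (3), the support of $xD$ contains the support of $yD$, which is a cocircuit. ∎

For an odd prime $p$, let $\mathbb H_p$ be the $\mathbb F_p$-algebra with basis $1,i,j,k$ and the quaternion multiplication table. It contains $G$. For $g\in G\setminus\{1\}$ the element $1-g$ is a unit, because either $1-g=2$ or $(1-g)(1+g)=2$.

**The matroid $Q_3(G\times\mathbb Z_3)$.** Take $R=\mathbb H_7$ and $\Gamma=G\cdot\{1,2,4\}\cong G\times\mathbb Z_3$. If $u=g\zeta$ with $g\in G$ and $\zeta\in\{2,4\}$, then $u^4=\zeta$. Hence
$$(1-u)(1+u+u^2+u^3)=1-\zeta\in\mathbb F_7^*.$$
The two factors commute, so $1-u$ is a unit. Lemmas 2 and 1 now give a representation.

**The matroid $R_9\oplus Q_3(G)$.** Take $R=\mathbb H_3$. Conditions (a) and (b) pass to direct sums, and Lemma 2 handles $Q_3(G)$.

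For $R_9$, use the row span of $N$ over $R$. The chains $yN$ with $y\in\mathbb F_3^3$ give (a). Given $xN\neq0$, choose an $\mathbb F_3$-linear map $\pi:R\to\mathbb F_3$ that is nonzero on some entry of $xN$, and apply it entrywise. Then $\pi(xN)=\pi(x)N$ is a nonzero vector in the row span over $\mathbb F_3$. Its support contains a cocircuit and lies in the support of $xN$. This gives (b), and Lemma 1 applies.

### Skew fields are impossible

**Lemma 3.** *If $Q_3(\Gamma)$ is representable over a skew field $K$, then $\Gamma$ embeds in $K^*$.*

*Proof.* Use $e_1,e_2,e_3$ as a basis, and scale the remaining vectors to
$$a_g=(-1,\alpha(g),0)^T,\qquad b_h=(0,-1,\beta(h))^T,\qquad c_f=(\gamma(f),0,-1)^T.$$
Since the matroid is simple, $\alpha,\beta,\gamma$ are injections into $K^*$. By rescaling $e_2$ and then $e_3$, we may assume $\alpha(1)=\beta(1)=1$.

The three displayed vectors are dependent exactly when $\gamma(f)\beta(h)\alpha(g)=1$. Taking $f=(hg)^{-1}$ shows that $\beta(h)\alpha(g)$ depends only on $hg$. Hence
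$$\beta(h)\alpha(g)=\beta(1)\alpha(hg)=\alpha(hg).$$
Setting $g=1$ gives $\beta=\alpha$, so $\alpha$ is a homomorphism. ∎

Suppose that one of the two matroids is representable over a skew field $K$. We claim that $K^*$ contains a copy of $G$ and an element $\omega$ commuting with it such that
$$1+\omega+\omega^2=0.$$

For $Q_3(G\times\mathbb Z_3)$, apply Lemma 3 and let $\omega$ generate $\mathbb Z_3$.

For $R_9\oplus Q_3(G)$, Lemma 3 supplies $G$, and we show that $\omega=1$ works. Choose coordinates in which the points $1,2,3,4$ of $R_9$ are the standard vectors and $(1,1,1)$. Write $ab$ for the line through $a$ and $b$. The collinearities of $R_9$ successively force
$$5=12\cap34=(1,1,0),\qquad 7=23\cap14=(0,1,1),\qquad 9=13\cap24=(1,0,1),$$
$$6=12\cap79=(1,-1,0),\qquad 8=23\cap59=(0,1,-1).$$
Every point of the line $68$ has coordinate sum zero, and $4$ lies on this line. So $1+1+1=0$ in $K$, which proves the claim.

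The only square roots of $1$ in a skew field are $\pm1$. Thus the central involution of $G$ is $-1\in K$, and $i^2=j^2=-1$ and $ij=-ji$ hold in $K$. Since $\omega^3=1$,
$$(\omega i+\omega^2j)^2=-\omega^2-\omega=1.$$
Therefore $\omega i+\omega^2j=\pm1$, so $j=\pm\omega-\omega^2i$ commutes with $i$. This is impossible, because $i$ and $j$ do not commute in $G$. Theorem A is proved. ∎

## 4. Proof of Theorem B

The map $X\mapsto\widehat X$ respects products and conjugate transposes. The following facts are therefore inherited from the complex determinant:

- $\delta(XY)=\delta(X)\delta(Y)$, $\delta(X^\dagger)=\delta(X)$ and $\delta([q])=|q|$.
- $\delta$ is unchanged by permuting rows or columns.
- On a block triangular matrix, $\delta$ is the product of its values on the diagonal blocks.
- $\delta(X)=0$ exactly when $X$ is singular.

Column vectors form a right vector space with inner product $u^\dagger v$. Gram–Schmidt and orthogonal projection work as they do over $\mathbb C$.

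### The identities (1) and (2)

If $A$ has rank less than $r$, both sides of (1) vanish. Otherwise (1) is the case $F=\emptyset$ of (2), so it suffices to prove (2).

Replacing $A$ by $TA$, with $T$ invertible, leaves $P$ unchanged and multiplies both sides of (2) by $\delta(T)^2$. By Gram–Schmidt on the rows, we may therefore assume $AA^\dagger=I$. Then $P[F,F]=A_F^\dagger A_F$. Writing $v(F)=\delta(A_F^\dagger A_F)$, we must show that
$$v(F)=\sum_{B\supseteq F,\ |B|=r}v(B).\tag{4}$$

If the columns of $A_F$ are dependent, both sides vanish. Otherwise we use induction on $d=r-|F|$. The case $d=0$ is trivial, so let $d\geq1$.

Let $u_1,\dots,u_d$ be an orthonormal basis of the orthogonal complement of the columns of $A_F$. Write each column of $A$ as $A_e=A_Fx_e+w_e$, with $w_e$ in this complement. For $e\in F$ we have $w_e=0$. For $e\notin F$,
$$[A_F\ \ A_e]=[A_F\ \ w_e]\begin{pmatrix}I&x_e\\0&1\end{pmatrix}.$$
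The last factor has $\delta=1$, and $A_F^\dagger w_e=0$. This gives the base-times-height formula
$$v(F\cup\{e\})=v(F)\,\|w_e\|^2.$$
By Parseval's identity,
$$\sum_{e\in E}\|w_e\|^2=\sum_{m=1}^d\sum_{e\in E}|u_m^\dagger A_e|^2=\sum_{m=1}^d u_m^\dagger AA^\dagger u_m=d.$$
Hence
$$d\,v(F)=\sum_{e\notin F}v(F\cup\{e\}).\tag{5}$$
Formula (4) already holds for each set $F\cup\{e\}$. After substituting it on the right of (5), each $r$-set $B\supseteq F$ appears $d$ times, once for each $e\in B\setminus F$. Dividing by $d$ proves (4).

### Counting bases

The nonzero terms on the right of (2) are the numbers $\delta(A_B)^2$, where $B$ is a basis containing $F$. We show that $\delta(A_B)$ is the same for all bases of a weak $QU$-matrix $A$ of rank $r$.

By basis exchange, it suffices to compare two bases $B$ and $B'=(B\setminus\{e\})\cup\{f\}$. Put $A'=A_B^{-1}A$, with rows indexed by $B$. The chains vanishing on $B\setminus\{e\}$ are exactly the multiples of row $e$ of $A'$, so that row is elementary. It is therefore a multiple of a primitive chain. Since one of its entries is $1$, all its nonzero entries have norm $1$.

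Up to permutations, the invertible matrix $A'_{B'}$ is triangular with diagonal $1,\dots,1,A'_{ef}$. Thus
$$\delta(A_{B'})/\delta(A_B)=|A'_{ef}|=1.$$

Dividing (2) by (1) now shows that $\delta(P[F,F])$ is the proportion of bases that contain $F$.

If $A$ is a strong $QU$-matrix, apply the same comparison to $[I\ A]$. It gives $\delta(A_B)=\delta(I)=1$ for every basis $B$ of $M[A]$, so (1) counts the bases. Theorem B is proved. ∎
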